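\documentclass[a4paper,reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{mathtools,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}
\usepackage[margin=3.3cm]{geometry}

\newcommand{\C}{\mathcal{C}}
\newcommand{\Op}{\mathcal{P}}
\newcommand{\Pt}{\mathbf{Pt}}
\newcommand{\Act}{\mathbf{Act}}
\newcommand{\SDP}{\mathbf{SDP}}
\newcommand{\FE}{\textup{(FE)}}
\newcommand{\GA}{\textup{(GA)}}
\newcommand{\Rtwo}{\textup{(R2)}}
\newcommand{\Rthree}{\textup{(R3)}}
\newcommand{\act}[2]{\prescript{#1}{}{#2}}
\renewcommand{\phi}{\varphi}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
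\newtheorem{remark}[theorem]{Remark}

\title{Higher semi-direct products in semi-abelian categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the $n$-ary semi-direct products of Carrasco and Cegarra for every $n$ and in every semi-abelian category $\C$, extending Duvieusart's treatment of the ternary case. They are equivalent to systems of internal actions and equivariant morphisms, and they are monadic over $\C^n$. For groups and Lie algebras there is a much smaller description, with data attached to pairs of factors and axioms attached to triples. We prove that such a description is valid for all $n$ if and only if $\C$ satisfies two conditions on actions of ordinary semi-direct products, which involve only three and four objects. Locally algebraically cartesian closed categories satisfy both conditions, while algebraic coherence implies only the first. The algebras over a linear operad satisfy both exactly when the operad is binary quadratic.
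\end{abstract}

\maketitle

\section*{Introduction}

Consider an object $X$ with a filtration $0=N_0\leq N_1\leq\dots\leq N_n=X$ by normal subobjects, and a chosen splitting $X_i\to N_i$ of each quotient $N_i\to N_i/N_{i-1}$. In an abelian category, $X$ is just the direct sum of the $X_i$. For groups, $X$ is called an \emph{$n$-ary semi-direct product} of $X_1,\dots,X_n$, and the factors no longer suffice to reconstruct it. Carrasco and Cegarra introduced this notion for their non-abelian Dold--Kan theorem, first for groups \cite{CC91} and then for Lie algebras \cite{CC17}. The missing information is the conjugate of an element of $X_j$ by an element of $X_k$, for $j<k$. This conjugate lies in $N_j$, and its components give an action of $X_k$ on $X_j$ and functions $X_k\times X_j\to X_i$ for $i<j$. For groups, Antokoletz \cite{Ant10} gave a procedure that computes the axioms on these data, and criteria for the existence of morphisms. However large $n$ is, the data have two variables and the axioms have three.

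The definition makes sense in any semi-abelian category $\C$ \cite{JMT02}. For $n=2$, the classification is the equivalence between split extensions and internal actions \cite{BJ98,BJK05}. The case $n=3$ was recently settled by Duvieusart \cite[Proposition 2.13]{Duv26}: a ternary semi-direct product of $A,B,C$ amounts to an action $\xi$ of $C$ on $B$, an action of $C+B$ on $A$, and a suitable morphism from the kernel of $\xi$ to $A$. He also simplified these data when $\C$ is algebraically coherent or locally algebraically cartesian closed.

Here we treat all values of $n$. With no further hypothesis on $\C$, we show that $n$-ary semi-direct products are equivalent to \emph{$n$-ary actions} (Theorem \ref{thm:classification}), and that they are the algebras of an explicit monad on $\C^n$ (Theorem \ref{thm:monadic}). The first result is obtained by iterating the pushforward construction of Cigoli, Mantovani and Metere \cite{CMM14}, whose relevance to the problem was noticed in \cite{Duv26}. The second is in the spirit of Bourn's monadicity theorem for the Moore normalization \cite{Bou07}.

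An $n$-ary action includes an action of the whole coproduct $X_n+\dots+X_2$ on $X_1$, and so it is much larger than the data of Carrasco and Cegarra. One would prefer to have one morphism for each pair of factors, subject to conditions on at most three factors. This is impossible in general, and our main result says exactly when it is possible (Theorems \ref{thm:FE} and \ref{thm:GA}). It is necessary and sufficient that
\begin{itemize}
\item equivariance with respect to $B\rtimes C$ can be tested on $B$ and $C$, and
\item actions of $B$, $C$ and $D$ on an object extend to $B\rtimes(C\rtimes D)$ as soon as they extend to $B\rtimes C$, $B\rtimes D$ and $C\rtimes D$.
\end{itemize}
In particular, if the small description is valid for $n\leq 4$, then it is valid for every $n$. The first condition is a descent property of the kind considered by Cigoli \cite{Cig20}, and it was derived from algebraic coherence in \cite{Duv26}. The second is analogous to the Yang--Baxter condition in Cheng's theorem on iterated distributive laws \cite{Che11}, although in our setting there need not be any distributive law.

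Section 1 collects the facts on actions that we need. Section 2 contains the classification in an arbitrary semi-abelian category, and Section 3 the description by pairs and triples. In Section 4 we show that, in a locally algebraically cartesian closed category, the condition on each triple is a single equation. Section 5 deals with examples. There we prove that the algebras over an operad satisfy the first condition if and only if the operad is binary, and both conditions if and only if it is binary quadratic. It follows that algebraic coherence is neither necessary nor sufficient for the small description.

\section{Actions in semi-abelian categories}

Throughout, $\C$ is a semi-abelian category. We use the following standard facts freely \cite{BB04}. The short five lemma holds, and a morphism with trivial kernel is a monomorphism. Regular epimorphisms preserve normal subobjects and joins. Every reflexive relation is a kernel pair. The kernel and the section of a split epimorphism are jointly strongly epimorphic. We write $K[f]$ for the kernel of $f$, and we often leave inclusions of subobjects unnamed.

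Our notation follows \cite{Duv26}. The kernel of $[1,0]\colon G+A\to G$ is $\kappa\colon G\flat A\to G+A$. The functor $G\flat\_$ is a monad, with unit $\eta$ and multiplication $\mu$. An algebra structure $\xi\colon G\flat A\to A$ is an \emph{action} of $G$ on $A$. We then call $A$ a \emph{$G$-object}, and we call morphisms of algebras \emph{$G$-equivariant}. Let $\Pt(\C)$ be the category of split epimorphisms with a chosen section.

\begin{proposition}[\cite{BJ98,BJK05}]\label{prop:BJ}
The functor $\Pt(\C)\to\C\times\C$ that sends a split epimorphism to its kernel and its codomain preserves reflexive coequalizers and is monadic. It identifies split extensions of $G$ by $A$ with actions of $G$ on $A$.
\end{proposition}

The split extension corresponding to $\xi$ is written $A\rtimes G$, with kernel $j_A$, projection $p_G$ and section $s_G$. It is the coequalizer of $\kappa$ and $\iota_A\xi\colon G\flat A\to G+A$. The free $G$-object on $A$ is $G\flat A$, and $(G\flat A)\rtimes G=G+A$. The functor $G\flat\_$ preserves reflexive coequalizers and regular epimorphisms. An action $\xi$ restricts along $g\colon G'\to G$ to the action $g^*\xi=\xi\circ(g\flat A)$. An object $X$ acts by conjugation on each normal subobject $M$; this action is written $\chi^X_M$, or $\chi_X$ if $M=X$. For an action $\xi$ of $G$ on $A$ we have $s_G^*\chi^{A\rtimes G}_A=\xi$. We shall use the following properties.

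\begin{enumerate}[({A}1)]
\item If $f\colon X\to X'$ restricts to a morphism $M\to M'$ of normal subobjects, then this restriction is equivariant for $\chi^X_M$ and $f^*\chi^{X'}_{M'}$.
\item Two morphisms $u\colon A\to Z$ and $g\colon G\to Z$ extend to a morphism $[u,g\rangle\colon A\rtimes G\to Z$ if and only if $u$ is equivariant for $\xi$ and $g^*\chi_Z$ \cite{Jan03}.
\item If $e$ is an equivariant regular epimorphism, $f$ is a morphism in $\C$ between $G$-objects and $fe$ is equivariant, then $f$ is equivariant.
\item A normal subobject $L$ of a $G$-object $A$ is normal in $A\rtimes G$ if and only if the action descends to $A/L$. Indeed, in one direction $(A\rtimes G)/L$ is a split extension of $G$ by $A/L$, and in the other $L$ is the kernel of $A\rtimes G\to(A/L)\rtimes G$.
\item An action of $B\rtimes C$ on $A$ gives an action of $C$ on $A\rtimes B$ for which $j_A$, $p_B$ and $s_B$ are equivariant, and $A\rtimes(B\rtimes C)\simeq(A\rtimes B)\rtimes C$. This is seen by composing the two split epimorphisms; see \cite[Theorem 2.2]{Duv26}.
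\end{enumerate}

Now fix a regular epimorphism $q\colon S\to Q$ with kernel $k\colon K\to S$. An \emph{extension under $q$} is a short exact sequence $A\xrightarrow{a}X\xrightarrow{p}Q$ together with a morphism $f\colon S\to X$ such that $pf=q$.

\begin{definition}
A \emph{$q$-action} on $A$ is a pair $(\xi,\phi)$, where $\xi$ is an action of $S$ on $A$ and $\phi\colon K\to A$ is equivariant for $\chi^S_K$ and $\xi$, such that the following two actions of $K\rtimes S$ on $A$ agree:
\begin{equation}\label{eq:peiffer}
[k,1\rangle^*\xi=(\phi\rtimes S)^*\chi^{A\rtimes S}_A.
\end{equation}
\end{definition}

The next result is the pushforward of \cite{CMM14}; see also \cite[Proposition 2.11]{Duv26}. We prove it in the precise form that we need.

\begin{proposition}\label{prop:push}
\begin{enumerate}[(1)]
\item An extension under $q$ induces a $q$-action on $A$, where $\xi=f^*\chi^X_A$ and $\phi$ is the restriction of $f$.
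\item The morphism $h=[a,f\rangle\colon A\rtimes S\to X$ is then the coequalizer of $j_A\phi$ and $s_Sk$.
\item Every $q$-action is induced by an extension under $q$, which is unique up to a unique isomorphism.
\end{enumerate}
\end{proposition}

\begin{proof}
Write $P=A\rtimes S$.

(1) By (A1), $\phi$ is equivariant and $\chi^P_A=h^*\chi^X_A$. The morphisms $h\circ(\phi\rtimes S)$ and $f\circ[k,1\rangle$ agree on $K$ and on $S$, so they are equal. Restricting $\chi^X_A$ along them gives \eqref{eq:peiffer}.

(2) Let $c\colon P\to Y$ be the coequalizer. Since $a\phi=fk$, we have $h=h'c$ for some $h'$. The morphism $cj_A$ is a monomorphism because $h'cj_A=a$, and it is normal because $c$ is a regular epimorphism. A morphism out of $Y$ that vanishes on $A$ is the same as a morphism out of $S$ that vanishes on $K$. Hence $ph'$ is the cokernel of $cj_A$, and $h'$ is an isomorphism by the short five lemma.

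(3) Uniqueness follows from (2). For existence, let $R=K\rtimes S$, with the projections $r_0=p_S$ and $r_1=[k,1\rangle$ that make it the kernel pair of $q$. Let $E=A\rtimes R$ for the action \eqref{eq:peiffer}. The two sides of \eqref{eq:peiffer} provide morphisms
\[e_1=A\rtimes r_1,\qquad e_0=[j_A,\phi\rtimes S\rangle\colon E\to P.\]
They lie over $r_1$ and $r_0$, both restrict to $j_A$ on $A$, and they have the common section $A\rtimes s_S$. Suppose that $t\colon T\to E$ satisfies $e_0t=0$ and $p_Se_1t=0$. Then $r_0p_Rt=r_1p_Rt=0$, so $t$ factors through $A$, and $e_0t=0$ forces $t=0$.

It follows that $(e_0,e_1)$ is a reflexive relation, hence the kernel pair of its coequalizer $h\colon P\to X$. It also follows that $A\wedge K[h]=0$. Thus $a=hj_A$ is a normal monomorphism. Its cokernel is the coequalizer $Q$ of $r_0$ and $r_1$, so $X$ is an extension under $q$ with $f=hs_S$. The induced action is $\xi$, by (A1) applied to $h$. Finally, restricting $he_0=he_1$ to $K\leq R$ gives $a\phi=fk$.
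\end{proof}

\section{Higher semi-direct products}

\subsection{Higher actions}

The following definition is that of \cite{CC91,CC17}, read in $\C$.

\begin{definition}
Let $x_i\colon X_i\to X$ be monomorphisms for $1\leq i\leq n$. Put $N_0=0$ and $N_i=X_1\vee\dots\vee X_i$. We call $X$ an \emph{$n$-ary semi-direct product} of the $X_i$ if $N_n=X$, each $N_i$ is normal in $X$, and $N_{i-1}\wedge X_i=0$ for each $i$.

A \emph{morphism} of $n$-ary semi-direct products is a morphism $X\to X'$ that restricts to morphisms $f_i\colon X_i\to X'_i$. The resulting category is denoted $\SDP^n(\C)$.
\end{definition}

Each $N_i$ is an $i$-ary semi-direct product, and $N_i=N_{i-1}\rtimes X_i$; we write $p_i\colon N_i\to X_i$ for the projection. A morphism is determined by its components $f_i$.

\begin{lemma}\label{lem:recursion}
Morphisms $x_i\colon X_i\to X$ exhibit $X$ as an $n$-ary semi-direct product if and only if $x_1$ is a normal monomorphism and, for its cokernel $p\colon X\to Q$, the morphisms $px_2,\dots,px_n$ exhibit $Q$ as an $(n-1)$-ary semi-direct product.
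\end{lemma}

\begin{proof}
We may assume that $x_1$ is a normal monomorphism. For $i\geq1$, let $N_i$ be the join of the images of $x_1,\dots,x_i$. Then $\overline N_i=p(N_i)$ is the join of the images of $px_2,\dots,px_i$, and $N_i=p^{-1}(\overline N_i)$ because $X_1\leq N_i$. Hence $N_i$ is normal, or equal to $X$, exactly when $\overline N_i$ is normal, or equal to $Q$. When they are normal, $X/N_i\simeq Q/\overline N_i$. On both sides, the remaining conditions say that $X_{i+1}\to X/N_i$ has trivial kernel.
\end{proof}

Given objects $X_1,\dots,X_n$, we put $S_i=X_n+\dots+X_i$.

\begin{definition}
An \emph{$n$-ary action} on $(X_1,\dots,X_n)$ is a sequence of pairs $(\xi_i,\phi_i)$, for $i=n-1,\dots,1$. It determines regular epimorphisms $q_i\colon S_i\to Q_i$, with kernels $k_i\colon K_i\to S_i$, and it is subject to the following recursive requirement.
\begin{itemize}
\item The morphism $q_n$ is the identity of $X_n$.
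\item For $i<n$, the pair $\xi_i\colon S_{i+1}\flat X_i\to X_i$, $\phi_i\colon K_{i+1}\to X_i$ is a $q_{i+1}$-action on $X_i$, and $q_i$ is the coequalizer of
\[[\iota_{X_i}\phi_i,\ \iota_{X_i}\xi_i],\ \ [\iota_{S_{i+1}}k_{i+1},\ \kappa]\ \colon\ K_{i+1}+S_{i+1}\flat X_i\rightrightarrows S_{i+1}+X_i.\]
\end{itemize}
A \emph{morphism} of $n$-ary actions is a family $f_i\colon X_i\to X'_i$ such that, for each $i<n$, the morphism $g_{i+1}=f_n+\dots+f_{i+1}$ restricts to some $\overline g_{i+1}\colon K_{i+1}\to K'_{i+1}$, and
\[f_i\xi_i=\xi'_i\circ(g_{i+1}\flat f_i),\qquad f_i\phi_i=\phi'_i\overline g_{i+1}.\]
This defines a category $\Act^n(\C)$.
\end{definition}

Since $K_n=0$, the first pair is just an action of $X_n$ on $X_{n-1}$, and $Q_{n-1}=X_{n-1}\rtimes X_n$. For $n=3$ we therefore recover the ternary actions of \cite[Definition 2.12]{Duv26}.

\begin{theorem}\label{thm:classification}
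For every semi-abelian category $\C$ and every $n\geq1$, sending an $n$-ary action to $Q_1$ defines an equivalence $\Act^n(\C)\simeq\SDP^n(\C)$ over $\C^n$.
\end{theorem}

\begin{proof}
We use induction on $n$, the case $n=1$ being trivial. By (A2) and Proposition \ref{prop:push}, $Q_1$ is the extension under $q_2$ that induces $(\xi_1,\phi_1)$. It is an $n$-ary semi-direct product by Lemma \ref{lem:recursion}.

Conversely, let $X$ be an $n$-ary semi-direct product. By Lemma \ref{lem:recursion} and the induction hypothesis, $X/X_1$ is isomorphic to the object $Q_2$ of an $(n-1)$-ary action on $(X_2,\dots,X_n)$. The morphism $[x_n,\dots,x_2]$ makes $X$ an extension under $q_2$. The induced $q_2$-action completes an $n$-ary action with $Q_1\simeq X$.

It remains to compare morphisms. Let $(f_i)$ be a morphism of $n$-ary actions. The two equations for $i=1$ say that $g_2+f_1$ is compatible with the coequalizers defining $Q_1$ and $Q'_1$. So it induces a morphism $Q_1\to Q'_1$ with components $f_i$. Conversely, a morphism $Q_1\to Q'_1$ with components $f_i$ induces a morphism $Q_2\to Q'_2$ with components $f_2,\dots,f_n$. By induction the conditions hold for $i\geq2$, and $g_2$ maps $K_2$ into $K'_2$. The equation for $\xi_1$ follows from (A1). The equation for $\phi_1$ holds because $\phi_1$ and $\phi_1'$ are the restrictions of $S_2\to Q_1$ and $S'_2\to Q'_1$.
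\end{proof}

\subsection{The monad of higher actions}

The definition of an $n$-ary action is recursive, but all of its data can be assembled into a single algebra structure.

\begin{theorem}\label{thm:monadic}
The functor $U\colon\SDP^n(\C)\to\C^n$ that sends $X$ to $(X_1,\dots,X_n)$ is monadic. The monad sends $(A_1,\dots,A_n)$ to $(T_1,\dots,T_n)$, where $T_n=A_n$ and, for $i<n$,
\[T_i=K[\pi_i],\qquad \pi_i\colon A_i+T_{i+1}+\dots+T_n\longrightarrow A_{i+1}+T_{i+2}+\dots+T_n.\]
Here $\pi_i$ is zero on $A_i$ and is the inclusion on each $T_j$.
\end{theorem}

\begin{proof}
Put $F_i=A_i+T_{i+1}+\dots+T_n$. By induction, suppose that $F_2$ is the free $(n-1)$-ary semi-direct product on $(A_2,\dots,A_n)$, with factors $T_2,\dots,T_n$. Then $\pi_1\colon F_1\to F_2$ is a regular epimorphism. By Lemma \ref{lem:recursion}, $F_1$ is an $n$-ary semi-direct product of $T_1,\dots,T_n$, and $A_1\leq T_1$.

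Let $Y$ be an $n$-ary semi-direct product, and take morphisms $a_i\colon A_i\to Y_i$. There is a unique morphism $F_2\to Y/Y_1$ of $\SDP^{n-1}(\C)$ extending $a_2,\dots,a_n$; let $t_j\colon T_j\to Y_j$ be its components. The only possible extension of all the $a_i$ in $\SDP^n(\C)$ is
\[[y_1a_1,y_2t_2,\dots,y_nt_n]\colon F_1\to Y.\]
This morphism lies over $F_2\to Y/Y_1$, so it does map $T_1$ into $Y_1$. Thus $U$ has the stated left adjoint. Moreover $U$ reflects isomorphisms, by the short five lemma.

By Beck's theorem, it now suffices to construct reflexive coequalizers that $U$ preserves. Let $X\rightrightarrows Y$ be a reflexive pair in $\SDP^n(\C)$. Let $Z_i$ and $M_i$ be the coequalizers in $\C$ of the induced pairs $X_i\rightrightarrows Y_i$ and $N_i(X)\rightrightarrows N_i(Y)$. By Proposition \ref{prop:BJ}, $M_i$ is a split extension of $Z_i$ by $M_{i-1}$. Hence $M_i\to M_n$ is a monomorphism. It is normal, being the image of $N_i(Y)$ under the regular epimorphism $Y\to M_n$. So $M_n$ is an $n$-ary semi-direct product of the $Z_i$. A morphism out of $Y$ in $\SDP^n(\C)$ that coequalizes the pair factors compatibly through $M_n$ and through each $Z_i$, so $M_n$ is the required coequalizer.
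\end{proof}

For $n=2$ this is the monad of actions. For $n=3$ it sends $(A,B,C)$ to $(T_1,C\flat B,C)$, where $T_1$ is the kernel of $A+C\flat B+C\to C+B$.

\section{Pairs and triples of factors}

Let $N$ be an $m$-ary semi-direct product of $X_1,\dots,X_m$. We call an action of an object $C$ on $N$ \emph{filtered} if every $N_i$ is normal in $N\rtimes C$. By (A4), this means that the action descends to every $N/N_i$. The $(m+1)$-ary semi-direct products are exactly the objects $N\rtimes C$ associated with filtered actions.

A filtered action induces a filtered action on each $N_i$, and an action on each $X_i$ for which $p_i$ is equivariant. It remains filtered when restricted along a morphism $C'\to C$. If $N\leq Y$ and all the $N_i$ are normal in $Y$, then $\chi^Y_N$ is filtered, by (A1).

\begin{definition}
The \emph{conjugation morphisms} of a filtered action $\alpha$ of $C$ on $N$ are the morphisms
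\[\psi_i=\alpha\circ(C\flat x_i)\colon C\flat X_i\to N_i\qquad(1\leq i\leq m).\]
For an $n$-ary semi-direct product and $j<k$, we write $\psi^k_j\colon X_k\flat X_j\to N_j$ for the conjugation morphisms of the action of $X_k$ on $N_{k-1}$.
\end{definition}

Thus $\psi_i$ is the unique $C$-equivariant morphism with $\psi_i\eta=x_i$. The $\psi^k_j$ are an internal form of the data of Carrasco and Cegarra, and more precisely of the conjugation operators of \cite{Ant10}. For $n=3$, the morphism $\psi^3_2$ is the one called $\psi$ in \cite[Section 2]{Duv26}.

\subsection{Uniqueness}

\begin{definition}
The category $\C$ has \emph{factorwise equivariance} \FE{} if, for every semi-direct product $B\rtimes C$, a morphism between $(B\rtimes C)$-objects is equivariant as soon as it is $B$-equivariant and $C$-equivariant.
\end{definition}

Applied to identity morphisms, \FE{} shows that an action of $B\rtimes C$ is determined by its restrictions to $B$ and $C$. This is the condition (UA) of \cite{CMM17} for semi-direct product cospans.

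\begin{example}\label{ex:AC}
Recall that $\C$ is \emph{algebraically coherent} if every $C\flat\_$ preserves jointly strongly epimorphic pairs \cite{CGVdL15}. Such a category satisfies \FE{} \cite[Corollary 3.8]{Duv26}. Indeed, if $f\colon A\to A'$ is $B$-equivariant and $C$-equivariant, then $f\rtimes B$ is $C$-equivariant, because this can be checked on $C\flat A$ and $C\flat B$. One concludes by (A5).
\end{example}

\begin{lemma}\label{lem:generators}
Assume \FE. Let $C$ act on $N$ by a filtered action with conjugation morphisms $\psi_i$, and let $Z$ be a $C$-object. A morphism $f\colon N\to Z$ is equivariant if and only if every $f\psi_i$ is equivariant. In particular, a filtered action is determined by its conjugation morphisms.
\end{lemma}

\begin{proof}
Necessity is clear. We prove sufficiency by induction on $m$, starting from $N=0$. Put $M=N_{m-1}$, $B=C\flat X_m$ and $G=B\rtimes C$. The morphisms
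\[\psi_m\rtimes C\colon G\to N\rtimes C,\qquad (f\psi_m)\rtimes C\colon G\to Z\rtimes C\]
make $G$ act by conjugation on $M$ and on $Z$. The restriction $f|_M$ is $C$-equivariant by induction and $B$-equivariant by (A1). By \FE, it is $G$-equivariant. Now (A2) gives two morphisms of split extensions of $C$,
\[[j_N|_M,\psi_m\rtimes C\rangle\colon M\rtimes G\to N\rtimes C,\qquad [j_Zf|_M,(f\psi_m)\rtimes C\rangle\colon M\rtimes G\to Z\rtimes C.\]
On the kernels of the projections to $C$, they restrict to $e=[j_M,\psi_m\rangle\colon M\rtimes B\to N$ and to $fe$. So both $e$ and $fe$ are $C$-equivariant. The image of $e$ contains $M$ and $X_m$, so $e$ is a regular epimorphism, and $f$ is equivariant by (A3).
\end{proof}

We say that \emph{conjugations detect morphisms in arity $n$} if the following holds for all $n$-ary semi-direct products $X$ and $X'$. Let $g\colon N_{n-1}\to N'_{n-1}$ be a morphism of $\SDP^{n-1}(\C)$ with components $f_1,\dots,f_{n-1}$, and let $f_n\colon X_n\to X'_n$ be such that
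\[g\psi^n_j={\psi'}^{\,n}_j\circ(f_n\flat f_j)\qquad(j<n).\]
Then $g$ and $f_n$ extend to a morphism $X\to X'$. These equations are always necessary. So when this property holds in all arities, the morphisms of $\SDP^n(\C)$ are exactly the families $(f_i)$ that commute with all the $\psi^k_j$.

\begin{theorem}\label{thm:FE}
The following conditions are equivalent:
\begin{enumerate}[(1)]
\item $\C$ satisfies \FE;
\item conjugations detect morphisms in every arity;
\item conjugations detect morphisms in arity $3$.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume (1), and view $N'_{n-1}$ as an $X_n$-object through $f_n$. The given equations show that each $g\psi^n_j$ is equivariant. By Lemma \ref{lem:generators}, $g$ is equivariant, and $g\rtimes f_n$ is the required morphism. This proves (2), which contains (3).

Assume (3), and let $f\colon A\to A'$ be a $B$-equivariant and $C$-equivariant morphism between $(B\rtimes C)$-objects. By (A5), $A\rtimes(B\rtimes C)$ is a ternary semi-direct product of $A,B,C$. Here $\psi^3_1$ is the action of $C$ on $A$, and $\psi^3_2$ is the action of $C$ on $B$ followed by $s_B$. The same holds for $A'$. Hence (3) applies to $g=f\rtimes B$ and $f_3=1_C$. The resulting morphism $A\rtimes(B\rtimes C)\to A'\rtimes(B\rtimes C)$ is a morphism of split extensions of $B\rtimes C$, so $f$ is equivariant.
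\end{proof}

\subsection{Existence}

We now ask which families $(\psi^k_j)$ occur. They can be introduced one at a time, in the lexicographic order of $(k,j)$, and each step has the following form. We are given an $m$-ary semi-direct product $N$, a filtered action $\alpha$ of $C$ on $N_{m-1}$, and a morphism $\psi\colon C\flat X_m\to N$. We call $(\alpha,\psi)$ \emph{realizable} if $\alpha$ extends to a filtered action on $N$ whose last conjugation morphism is $\psi$.

For $i<m$, the object $N_i$ carries two filtered actions: that of $C$ induced by $\alpha$, and the action $\psi^*\chi^N_{N_i}$ of $C\flat X_m$. We call them the \emph{given actions}. Both objects also act on $(C+X_m)\flat X_i$, since $C+X_m=(C\flat X_m)\rtimes C$. Consider the following conditions, which concern the pair $(X_m,C)$ and the triples $(X_i,X_m,C)$.

\begin{enumerate}
\item[\Rtwo] We have $\psi\eta=x_m$, the morphism $\xi=p_m\psi$ is an action of $C$ on $X_m$, and the restriction $\phi\colon K[\xi]\to N_{m-1}$ of $\psi$ is $C$-equivariant.
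\item[\Rthree] For each $i<m$, there is a $C$-equivariant and $(C\flat X_m)$-equivariant morphism
\[\theta_i\colon(C+X_m)\flat X_i\to N_i\]
such that $\theta_i\eta=x_i$ and $p_i\theta_i$ is an action of $C+X_m$ on $X_i$.
\end{enumerate}

In \Rtwo, the action on $K[\xi]$ is the restriction of $\mu$. Both conditions are necessary. Indeed, if $(\alpha,\psi)$ is realizable, then $\psi$ and $p_m$ are $C$-equivariant, which gives \Rtwo. Also, $C+X_m$ acts on $N_{m-1}$ by conjugation in $N\rtimes C$. This filtered action restricts to the given ones, and its conjugation morphisms satisfy \Rthree.

The next lemma adapts the arguments of \cite[Proposition 3.2 and Theorem 3.12]{Duv26}.

\begin{lemma}\label{lem:step}
Assume \FE, and suppose that $(\alpha,\psi)$ satisfies \Rtwo. If there is a filtered action $\zeta$ of $C+X_m$ on $N_{m-1}$ that restricts to the given actions of $C$ and $C\flat X_m$, then $(\alpha,\psi)$ is realizable.
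\end{lemma}

\begin{proof}
Put $M=N_{m-1}$ and $G=C+X_m$, and let $q=\xi\rtimes C\colon G\to X_m\rtimes C$. The kernel of $q$ is $K=K[\xi]$. We first check that $(\zeta,\phi)$ is a $q$-action. The morphism $\phi$ is $C$-equivariant by \Rtwo, and $(C\flat X_m)$-equivariant by (A1) applied to $\psi$. So it is $G$-equivariant by \FE. The two actions of $K\rtimes G$ in \eqref{eq:peiffer} both restrict to $\zeta$ on $G$ and to $\phi^*\chi_M$ on $K$. So they agree, again by \FE.

Let $M\to X\to X_m\rtimes C$, with $f\colon G\to X$, be the extension provided by Proposition \ref{prop:push}. The kernel of $X\to C$ is an extension of $X_m$ by $M$, split by $f\iota_{X_m}$. The corresponding action is
\[\iota_{X_m}^*\zeta=(\psi\eta)^*\chi^N_M=x_m^*\chi^N_M,\]
so we may identify this kernel with $N$. The section $f\iota_C$ then gives $X=N\rtimes C$, for an action that extends $\alpha$. For $i<m$, the subobject $N_i$ is normal in $M\rtimes G$, and hence in its quotient $X$. So this action is filtered.

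Finally, $f$ is a morphism of split extensions of $C$. It therefore restricts to a $C$-equivariant morphism $C\flat X_m\to N$, which equals $x_m$ on $X_m$ and $\phi$ on $K$. This restriction is the last conjugation morphism. It equals $\psi$, because $C\flat X_m=K\vee X_m$.
\end{proof}

Given an action of $C$ on $B$, we call actions of $B$ and $C$ on $A$ \emph{compatible} if they are the restrictions of an action of $B\rtimes C$. A \emph{compatible quadruple} consists of objects $X_1,\dots,X_4$ and actions $\xi^k_j$ of $X_k$ on $X_j$ for $j<k$, such that $\xi^j_i$ and $\xi^k_i$ are compatible whenever $i<j<k$.

\begin{definition}
A category satisfying \FE{} has \emph{gluing of actions} \GA{} if, for every compatible quadruple, the three actions on $X_1$ are the restrictions of an action of $X_2\rtimes(X_3\rtimes X_4)$.
\end{definition}

\begin{lemma}\label{lem:quadruple}
Assume \FE. Given a compatible quadruple, let $N=X_1\rtimes(X_2\rtimes X_3)$. If $X_4$ has a filtered action on $N$ with conjugation morphisms $x_i\xi^4_i$ for $i\leq3$, then the conclusion of \GA{} holds for this quadruple.
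\end{lemma}

\begin{proof}
By (A5), $X_4$ has a filtered action on $X_2\rtimes X_3$ for which the inclusions of $X_2$ and $X_3$ are equivariant. The morphisms $x_2$ and $x_3$ are equivariant by hypothesis. By Lemma \ref{lem:generators}, so is the section $s\colon X_2\rtimes X_3\to N$. The restriction of $\chi^{N\rtimes X_4}_{X_1}$ along $s\rtimes X_4$ is the required action.
\end{proof}

\begin{theorem}\label{thm:GA}
If $\C$ satisfies \FE, then the following conditions are equivalent:
\begin{enumerate}[(1)]
\item $\C$ satisfies \GA;
\item for every $m$, each pair $(\alpha,\psi)$ satisfying \Rtwo{} and \Rthree{} is realizable;
\item the same holds for $m\leq3$.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume (1), and let $(\alpha,\psi)$ satisfy \Rtwo{} and \Rthree. Put $B=C\flat X_m$ and $G=B\rtimes C=C+X_m$. For $0\leq i<m$, we construct a filtered action $\zeta_i$ of $G$ on $N_i$ that restricts to the given actions of $B$ and $C$. Lemma \ref{lem:step}, applied to $\zeta_{m-1}$, then proves (2).

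There is nothing to do for $i=0$. Suppose that $\zeta_{i-1}$ has been constructed, and put $M=N_{i-1}$ and $H=G\flat X_i$. The idea is to apply \GA{} to $(M,H,B,C)$. The point of replacing $X_i$ and $X_m$ by the free objects $H$ and $B$ is that these form an ordinary iterated semi-direct product $H\rtimes(B\rtimes C)=G+X_i$.

Let $H$ act on $M$ by $\theta_i^*\chi^{N_i}_M$. Since $\theta_i$ is $B$-equivariant and $C$-equivariant, we have morphisms
\[\theta_i\rtimes B\colon H\rtimes B\to N_i\rtimes B,\qquad\theta_i\rtimes C\colon H\rtimes C\to N_i\rtimes C.\]
All the $N_l$ with $l<i$ are normal in both codomains. Conjugation therefore gives filtered actions of $H\rtimes B$ and $H\rtimes C$ on $M$. We also have the filtered action $\zeta_{i-1}$ of $B\rtimes C$. These three actions have the same restrictions to $H$, to $B$ and to $C$, and they descend to each $M/N_l$. Thus $(M/N_l,H,B,C)$ is a compatible quadruple for $0\leq l<i$, and \GA{} gives an action of $H\rtimes G$ on $M/N_l$.

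The projections $M\to M/N_l$ are equivariant for $H$, $B$ and $C$. By two applications of \FE, they are equivariant for $H\rtimes G$. We have obtained a filtered action of $G+X_i=H\rtimes G$ on $M$. It restricts to $\theta_i^*\chi^{N_i}_M$ on $H$ and, by \FE, to $\zeta_{i-1}$ on $G$.

Now consider the pair $(\zeta_{i-1},\theta_i)$, relative to the $i$-ary semi-direct product $N_i$ and the acting object $G$. It satisfies \Rtwo. Indeed, the first two requirements are part of \Rthree. For the third, the restriction $K[p_i\theta_i]\to M$ of $\theta_i$ is a morphism between $G$-objects that is $B$-equivariant and $C$-equivariant, so it is $G$-equivariant. By Lemma \ref{lem:step}, $\zeta_{i-1}$ extends to a filtered action $\zeta_i$ of $G$ on $N_i$ whose last conjugation morphism is $\theta_i$.

We must check that $\iota_C^*\zeta_i$ is the given action of $C$. The two actions agree on $M$, so they have the same first $i-1$ conjugation morphisms. The last conjugation morphism of $\iota_C^*\zeta_i$ is $\theta_i\circ(\iota_C\flat X_i)$. By \Rthree, this morphism extends $x_i$ and is equivariant for the given action, so it is also the last conjugation morphism of that action. The two actions are equal by Lemma \ref{lem:generators}. The same argument applies to $B$, which completes the induction.

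Clearly (2) implies (3). Assume (3), take a compatible quadruple, and put $N=X_1\rtimes(X_2\rtimes X_3)$ and $C=X_4$. For $m=1,2,3$ in turn, we construct a filtered action of $C$ on $N_m$ with conjugation morphisms $x_i\xi^4_i$ for $i\leq m$. By Lemma \ref{lem:quadruple}, this proves (1).

Let $\alpha$ be the action already constructed on $N_{m-1}$, and let $\psi=x_m\xi^4_m$. Then \Rtwo{} holds, with $\phi=0$. For $i<m$, restrict the action of $X_m\rtimes C$ on $X_i$ to an action $\omega$ of $C+X_m$, and put $\theta_i=x_i\omega$. The morphism $\omega$ is $(C+X_m)$-equivariant. The morphism $x_i\colon X_i\to N_i$ is $C$-equivariant by the construction of $\alpha$. It is $X_m$-equivariant by (A5), and hence $(C\flat X_m)$-equivariant, since $C\flat X_m$ acts on both sides through $\xi^4_m$. So \Rthree{} holds, and $(\alpha,\psi)$ is realizable.
\end{proof}

Theorems \ref{thm:FE} and \ref{thm:GA} combine as follows.

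\begin{corollary}\label{cor:CC}
Suppose that $\C$ satisfies \FE{} and \GA. Then, for every $n$, an $n$-ary semi-direct product of $X_1,\dots,X_n$ is equivalent to a family of $\binom n2$ morphisms $\psi^k_j\colon X_k\flat X_j\to N_j$, each satisfying \Rtwo{} and \Rthree{} relative to the preceding ones. The morphisms of $\SDP^n(\C)$ are the families $(f_i)$ that commute with the $\psi^k_j$. Conversely, if this description is valid for $n\leq4$, then $\C$ satisfies \FE{} and \GA.
\end{corollary}

\section{Locally algebraically cartesian closed categories}

The category $\C$ is \emph{locally algebraically cartesian closed} (LACC) if every change-of-base functor between its categories of points has a right adjoint \cite{Gra12,BG12}. In that case every functor $C\flat\_$ preserves binary coproducts, and this is the only property we assume in this section. These functors then preserve all finite colimits. They therefore preserve finite jointly strongly epimorphic families, and $\C$ satisfies \FE{} by Example \ref{ex:AC}.

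As in \cite[Section 4]{Duv26}, there is a natural morphism $\lambda\colon C\flat(B\flat A)\to(C\flat B)\flat(C\flat A)$, defined by
\[\kappa\circ\lambda=[C\flat\iota_B,C\flat\iota_A]^{-1}\circ(C\flat\kappa).\]
It allows us to replace \Rthree{} by equations, and so to extend the criterion of \cite[Theorem 4.4]{Duv26} from three factors to any number.

\begin{theorem}\label{thm:LACC}
Suppose that every $C\flat\_$ preserves binary coproducts. Let $N$ be an $m$-ary semi-direct product, let $\alpha$ be a filtered action of $C$ on $N_{m-1}$ with conjugation morphisms $\psi_i$, and let $\psi\colon C\flat X_m\to N$ be a morphism. Then $(\alpha,\psi)$ is realizable if and only if it satisfies \Rtwo{} and, for every $i<m$,
\begin{equation}\label{eq:triple}
\chi^N_{N_i}\circ(\psi\flat\psi_i)\circ\lambda=\alpha\circ(C\flat\psi^m_i)\ \colon\ C\flat(X_m\flat X_i)\to N_i.
\end{equation}
\end{theorem}

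\begin{proof}
Put $M=N_{m-1}$ and $B=X_m$, and let $\beta$ be the action of $B$ on $M$. The object $N$ is the coequalizer of $\kappa$ and $\iota_M\beta$. Hence $C\flat N$ is the coequalizer of
\[\kappa\lambda,\ \ \iota_{C\flat M}\circ(C\flat\beta)\ \colon\ C\flat(B\flat M)\rightrightarrows C\flat B+C\flat M.\]
So there is a morphism $\alpha'\colon C\flat N\to N$ that restricts to $\psi$ and $\alpha$ if and only if
\[\chi^N_M\circ(\psi\flat\alpha)\circ\lambda=\alpha\circ(C\flat\beta).\]
The morphisms $C\flat(B\flat x_i)$ with $i<m$ are jointly epimorphic, and composing with them turns this equation into the equations \eqref{eq:triple}. In particular, the stated conditions are necessary.

Suppose now that they hold, so that $\alpha'$ exists. The identity $\alpha'\eta=1$ holds on $M$ and on $B$, hence on $N$. The identity $\alpha'\mu=\alpha'\circ(C\flat\alpha')$ can be checked on $C\flat(C\flat M)$ and on $C\flat(C\flat B)$. On the first it holds because $\alpha$ is an action. On the second it reads $\psi\mu=\alpha'\circ(C\flat\psi)$. Since $C\flat B=K[\xi]\vee B$, it suffices to check this on $C\flat K[\xi]$ and after composition with $C\flat\eta$. The first check is the equivariance of $\phi$, and the second is the identity $\psi=\alpha'\circ(C\flat x_m)$. So $\alpha'$ is an action.

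Each inclusion $N_i\to N$ is equivariant, and the monad $C\flat\_$ preserves cokernels. Thus $\alpha'$ descends to $N/N_i$, and it is filtered.
\end{proof}

\begin{corollary}\label{cor:LACC}
Every LACC semi-abelian category satisfies \FE{} and \GA.
\end{corollary}

\begin{proof}
Given a compatible quadruple, we construct the action required by Lemma \ref{lem:quadruple} on $N_1$, $N_2$ and $N_3$ in turn, taking $\psi=x_m\xi^4_m$. Condition \Rtwo{} holds with $\phi=0$. Equation \eqref{eq:triple} is the composite of $x_i$ with
\[\xi^m_i\circ(\xi^4_m\flat\xi^4_i)\circ\lambda=\xi^4_i\circ(X_4\flat\xi^m_i).\]
This last equation is \eqref{eq:triple} for the ternary semi-direct product $X_i\rtimes(X_m\rtimes X_4)$, which exists by compatibility.
\end{proof}

\section{Higher semi-direct products in concrete categories}

\subsection{Groups}

The category of groups is LACC, and $C\flat X_m$ is the free product of the conjugates $cX_mc^{-1}$. A morphism $\psi$ is therefore a function $(c,b)\mapsto\act{c}{b}\in N$ that is multiplicative in $b\in X_m$. Decomposing $\act{c}{b}$ along $N=X_1\cdots X_m$ gives the functions of \cite{CC91}. Equation \eqref{eq:triple} reads
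\[\act{c}{(bab^{-1})}=(\act{c}{b})(\act{c}{a})(\act{c}{b})^{-1}\qquad(c\in C,\ b\in X_m,\ a\in X_i).\]
As in the proof of Theorem \ref{thm:LACC}, it allows each $c$ to operate on all of $N$. Condition \Rtwo{} then says that $\act{1}{b}=b$ and $\act{cc'}{b}=\act{c}{(\act{c'}{b})}$.

\subsection{Action representable categories}

Recall that $\C$ is \emph{action representable} if, for each $A$, the actions of $G$ on $A$ correspond naturally to the morphisms from $G$ to some object $[A]$ \cite{BJK05a}.

\begin{proposition}
An action representable category that satisfies \FE{} also satisfies \GA.
\end{proposition}

\begin{proof}
A compatible quadruple gives morphisms $f_j\colon X_j\to[X_1]$ for $j=2,3,4$, such that $[f_j,f_k\rangle$ exists whenever $j<k$. By (A2), $f_2$ and $f_3$ are $X_4$-equivariant for the action $f_4^*\chi_{[X_1]}$. By (A5) and Lemma \ref{lem:generators}, so is $[f_2,f_3\rangle$. By (A2) again, the three morphisms extend to $(X_2\rtimes X_3)\rtimes X_4$.
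\end{proof}

For example, the dual of the category of pointed sets is algebraically coherent \cite{CGVdL15} and action representable \cite{BJK05a}, so Corollary \ref{cor:CC} applies to it.

\subsection{Algebras over an operad}

Let $\Op$ be a symmetric operad in vector spaces over a field $\Bbbk$, with $\Op(0)=0$ and $\Op(1)=\Bbbk$; see \cite{LV12}. Its algebras form a semi-abelian variety. An action of $G$ on $A$ is a $\Op$-algebra structure on $A\oplus G$, extending those of $A$ and $G$, for which $A$ is an ideal. The operad is \emph{binary} if it is generated by $\Op(2)$. It is \emph{binary quadratic} if, moreover, the relations between these generators are generated in arity $3$.

\begin{theorem}\label{thm:operad}
The category of $\Op$-algebras satisfies \FE{} if and only if $\Op$ is binary. It satisfies \FE{} and \GA{} if and only if $\Op$ is binary quadratic.
\end{theorem}

\begin{proof}
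Suppose that $\Op$ is binary. A morphism $f\colon A\to A'$ between $G$-objects is equivariant if and only if $f(\omega(a,g))=\omega(f(a),g)$ for all $\omega\in\Op(2)$, $a\in A$ and $g\in G$. This condition is linear in $g$, and the underlying space of $B\rtimes C$ is $B\oplus C$. So \FE{} holds.

Suppose that $\Op$ is not binary. Let $\Op'$ be the suboperad generated by $\Op(2)$, and let $d\geq3$ be minimal with $V=\Op(d)/\Op'(d)\neq0$. The free algebra on $e_1,\dots,e_d$ is graded by multidegree, and its component of multidegree $(1,\dots,1)$ is $\Op(d)$. Let $J$ be the sum of $\Op'(d)$ and of all the other components of total degree at least $2$. By the minimality of $d$, every composite of operations of arity less than $d$ lies in $\Op'$, and so $J$ is an ideal. The quotient is
\[E=V\oplus\Bbbk e_1\oplus\dots\oplus\Bbbk e_d.\]
On multihomogeneous elements of $E$, an operation of arity at least $2$ vanishes unless its arguments are multiples of $e_1,\dots,e_d$ in some order. Put $A=V\oplus\Bbbk e_1\oplus\dots\oplus\Bbbk e_{d-2}$, $B=\Bbbk e_{d-1}$ and $C=\Bbbk e_d$. Then $E=A\rtimes(B\times C)$. This action of $B\times C$ is non-trivial, since $V\neq0$, but its restrictions to $B$ and to $C$ are trivial. So \FE{} fails.

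From now on, let $\Op$ be binary. Let $\widetilde\Op$ be the operad generated by $\Op(2)$, subject only to the relations of arity $3$ that hold in $\Op$. Let $\mathcal R$ be the kernel of $\widetilde\Op\to\Op$, which vanishes in arities at most $3$. Six actions $\xi^k_j$ on four algebras define binary operations on $W=X_1\oplus\dots\oplus X_4$. They form a compatible quadruple exactly when each sum of three of the $X_j$ is a $\Op$-algebra. The conclusion of \GA{} says that $W$ is a $\Op$-algebra.

Relations of arity $3$ are trilinear, so they can be checked on sums of three of the $X_j$. Hence $W$ is a $\widetilde\Op$-algebra for every compatible quadruple. This proves \GA{} when $\mathcal R=0$.

Otherwise, let $d\geq4$ be minimal with $\mathcal R(d)\neq0$. Take the free $\widetilde\Op$-algebra on $e_1,\dots,e_d$, and divide it by the monomials in which some generator is repeated. The result is a $\widetilde\Op$-algebra $W=\bigoplus_IW_I$, graded by the non-empty subsets $I$ of $\{1,\dots,d\}$, with top component $\widetilde\Op(d)$. It is not a $\Op$-algebra, since a non-zero element of $\mathcal R(d)$ does not vanish on $e_1,\dots,e_d$. Put
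\[X_j=\bigoplus_{\min I=j}W_I\quad(j=1,2,3),\qquad X_4=\bigoplus_{\min I\geq4}W_I.\]
Binary operations map $X_j\times X_k$ into $X_{\min(j,k)}$, so each sum of three of the $X_j$ is a subalgebra. A non-zero element of $\mathcal R$ has arity at least $d$. On homogeneous elements of $W$, it can therefore take a non-zero value only if its arguments are multiples of $e_1,\dots,e_d$ in some order. Each sum of three of the $X_j$ omits one of $e_1,\dots,e_4$, so it is a $\Op$-algebra. We have found a compatible quadruple for which \GA{} fails.
\end{proof}

\begin{example}
Corollary \ref{cor:CC} applies, for every $n$, to associative, commutative, Leibniz, Poisson and pre-Lie algebras. This goes well beyond Corollary \ref{cor:LACC}: over an infinite field of characteristic different from $2$, the only non-abelian LACC variety of algebras with one bilinear multiplication is that of Lie algebras \cite{GMVdL19}.
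\end{example}

\begin{example}
The operad of all non-associative algebras is binary quadratic, although this variety is not algebraically coherent \cite{CGVdL15}. On the other hand, the associative algebras satisfying $xyzt=0$ form an algebraically coherent variety, being a subvariety of one \cite{CGVdL15}. Their operad is binary but not quadratic, so \GA{} fails. Thus algebraic coherence is neither necessary nor sufficient for the description in Corollary \ref{cor:CC}.
\end{example}

\begin{remark}
For $d\geq3$, let $\Op$ be freely generated by one operation of arity $d$. The algebra $E$ in the proof of Theorem \ref{thm:operad} is a $d$-ary semi-direct product of $V\oplus\Bbbk e_1,\Bbbk e_2,\dots,\Bbbk e_d$. Any $d-1$ of these factors span a subalgebra on which the generating operation vanishes, and yet $E$ is not their direct product. So a classification valid in all semi-abelian categories must contain data that involve all the factors at once, as the action $\xi_1$ does in Theorem \ref{thm:classification}.
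\end{remark}

\end{document}
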